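# Well-posedness of the pressure swing adsorption system for general isotherms, and its failure below the exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2×2 system of gas–solid chromatography with unknown velocity. For arbitrary monotone $C^2$ isotherms and large concentration data in $BV^{1/3}$, the initial–boundary value problem has exactly one entropy solution, and this solution obeys a quantitative stability estimate. Uniqueness holds among all entropy solutions with nonnegative integrable velocity. We also prove the conjecture of Bourdarias, Gisclon and Junca that the $BV$ structure of the velocity needs no convexity assumption. Finally, for rough data and a nowhere affine flux, we determine exactly which isotherms give existence and which give uniqueness. In the remaining cases there are data in $C^s$ for every $s<1/3$ with no entropy solution, or with a continuum of bounded ones.

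## 1. Introduction

### The problem

Isothermal adsorption of two gases at constant pressure is modelled on $D=(0,T)\times(0,X)$ by
$$\partial_t h(c)+\partial_x u=0,\qquad \partial_t\big(c+q_1(c)\big)+\partial_x(uc)=0,\tag{1.1}$$
with data $c(0,x)=c_0(x)$, $c(t,0)=c_b(t)$ and $u(t,0)=u_b(t)$. Here $c\in[0,1]$ is the concentration of the first gas, $u$ is the velocity, and $h=q_1+q_2$. We assume only that the isotherms satisfy
$$0\le q_1,q_2\in C^2[0,1],\qquad q_1'\ge0\ge q_2'.$$
The data $c_0,c_b$ are Borel with values in $[0,1]$, and $0\le u_b\in L^1(0,T)$. As in [3, 4], put
$$f=q_1-ch,\qquad H=1+q_1'-ch'\ge1,\qquad G(c)=\exp\Big(-\int_0^c \frac{h'}{H}\Big),\qquad K_0=\frac{\max G}{\min G}.$$

**Definition.** An *entropy solution* is a pair $c\in L^\infty(D;[0,1])$, $0\le u\in L^1(D)$ such that
$$\iint_D \big(u\psi(c)\varphi_x+Q(c)\varphi_t\big)+\int_0^T u_b\psi(c_b)\varphi(t,0)\,dt+\int_0^X Q(c_0)\varphi(0,x)\,dx\ge0\tag{1.2}$$
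for all convex Lipschitz $\psi$ and all $0\le\varphi\in C^1_c([0,T)\times[0,X))$. The *flux* $Q$ of $\psi$ is given by $Q'=h'\psi+H\psi'$.

This is the definition of [4], except that $u$ need not be bounded.

### Previous results

Bourdarias, Gisclon and Junca proved existence for $BV$ concentrations [3]. In [4], for convex $f$, they showed that front tracking solutions have the form $u=u_bv$ with $\ln v\in BV$. They deduced stability along subsequences under weak convergence of $u_b$. They conjectured that convexity is unnecessary, and they left uniqueness open. In [5] they constructed a solution with unbounded velocity when $G''<0$.

With Peng [6], they proved existence in $BV^s$ for $s\ge1/3$ and identified $BV^{1/3}$ as critical. They also obtained uniqueness for the initial value problem when one gas is more active than the other.

In Lagrangian coordinates, (1.1) is a triangular system [6, 14]. Bressan and Shen [7] proved uniqueness for a class of triangular systems with strictly convex flux. For general flux, Bourdarias, Choudhury, Guelmame and Junca [2] proved existence in $BV^{1/3}$ when the two speeds are uniformly separated. They gave a model system with no *bounded* solution below $1/3$, and they list uniqueness as open. Haspot and Junca [9] proved small-data existence in $BV^{1/3}\times L^\infty$ for 2×2 systems with one genuinely nonlinear and one linearly degenerate field.

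### New results

Let $\tau(t)=\int_0^tu_b$. A *profile* is a Borel function $\gamma:\mathbb R\to[0,1]$ that is constant near $-\infty$ and near $+\infty$. It is a profile *of the data* if
$$\gamma=c_0\ \text{ a.e. on }(0,X),\qquad \gamma(-\tau(t))=c_b(t)\ \text{ for }u_b\,dt\text{-a.e. }t.$$
All data have a profile: put $\gamma(-y)=c_b(\min\{t:\tau(t)=y\})$ for $0<y<\tau(T)$, and extend by constants. Define
$$V_p(\gamma)=\sup_{s_0<\dots<s_j}\sum_i|\gamma(s_i)-\gamma(s_{i-1})|^p,\qquad \omega(r)=r+\sup_{|z|\le r}\|\gamma(\cdot+z)-\gamma\|_{L^1(\mathbb R)}.$$
The space $BV^{1/p}$ is defined by $V_p<\infty$. If $c_0,c_b\in BV^{1/p}$, the profile just constructed has $V_p(\gamma)<\infty$. The modulus $\omega$ is continuous, increasing and subadditive, with $\omega(0)=0$.

Unless otherwise stated, $C$ denotes constants depending only on the isotherms.

**Theorem 1 (well-posedness).** *Let $\gamma$ be a profile of the data. Assume that either*

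*(a) $V_3(\gamma)<\infty$, or*

*(b) $G$ is convex on an interval containing the values of $\gamma$.*

*Then there is exactly one entropy solution, and $u=u_b(t)v(t,x)$. In case (a), $1/K\le v\le K$ with $K=e^{C(1+V_3(\gamma))}$. In case (b), $0\le v\le K$ with $K=K_0$.*

*Let $(\tilde c,\tilde u)$ be any entropy solution with any other data, of profile $\tilde\gamma$, and put*
$$d=\|\gamma-\tilde\gamma\|_{L^1(-\tilde\tau(T),X)}+\|\tau-\tilde\tau\|_{\infty}.$$
*Then*
$$\Big\|\int_0^t(u-\tilde u)\,dt'\Big\|_{L^\infty(D)}\le C_K\,\omega(d),\qquad \|c-\tilde c\|_{L^\infty_tL^1_x}\le C_K\,\omega(\omega(d)).\tag{1.3}$$
*If $c_0,c_b$ are fixed and $\tilde u_b$ runs through a sequence converging weakly to $u_b$ in $L^1$, then $d\to0$.*

**Theorem 2 (the conjecture of [4]).** *Let $u_b>0$ a.e. and $V=TVc_0+TVc_b+|c_0(0+)-c_b(0+)|<\infty$. Then for a.e. $t$ and $x$,*
$$TV\ln v(t,\cdot)+TV\ln v(\cdot,x)\le CV.$$
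*If $0<u_b^n\rightharpoonup u_b$ in $L^1$, with $c_0,c_b$ fixed, then the whole sequence of solutions satisfies*
$$\|c^n-c\|_{L^\infty_tL^1_x}\le C_V\|\tau^n-\tau\|_\infty,\qquad \|u^n-u_b^nv\|_{L^1(D)}\to0.$$

The variation bound is linear in $V$, whereas the bound in [4] for convex $f$ is quadratic. For a periodic inlet velocity $u_b(t/\epsilon)$, the concentration converges at rate $O(\epsilon)$.

Write $C^{1/3-}=\bigcap_{s<1/3}C^s$. Since $C^s\subset BV^s$, the next theorem shows that the exponent in Theorem 1(a) is sharp for both existence and uniqueness.

**Theorem 3 (rough data).**

*(i) If $G$ is convex or concave and $u_b>0$ a.e., there is at most one entropy solution.*

*Assume now that $f$ is affine on no interval.*

*(ii) If $G$ is not convex, there are constant inlet data with $u_b>0$, and $c_0\in C^{1/3-}$, for which no entropy solution exists.*

*(iii) If $G$ is neither convex nor concave, there are constant inlet data with $u_b>0$, and $c_0\in C^{1/3-}$, with a continuum of bounded entropy solutions. If $c_0$ is allowed one jump, these solutions can all be taken with $u>0$ a.e.*

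Thus, for nowhere affine $f$ and positive inlet velocity:

- existence holds for all data if and only if $G$ is convex;
- uniqueness holds for all data if and only if $G$ is convex or concave.

For an inert carrier gas ($q_1=0$) one computes $G''=-Gq_2''/H^2$. Also, $f=-cq_2$ is nowhere affine when $q_2$ is analytic and nonconstant on $[0,1]$. For such isotherms we obtain the following classification.

| Active isotherm | Existence for all data | Uniqueness for all data |
|---|---|---|
| concave (e.g. Langmuir) | yes | yes |
| convex, not linear | no | yes |
| with an inflection (e.g. BET) | no | no |

In the examples of (iii), the flow stagnates at a cross-section of the column, where hyperbolicity degenerates. We do not treat mixtures of three or more gases.

**Method.** An arbitrary entropy solution need not have a Lagrangian form, because $u$ may vanish or be unbounded. We therefore double variables, as in Kruzhkov [10] and Kuznetsov [11], between an arbitrary *Eulerian* solution and a regular *Lagrangian* one. The regular solutions come from Dafermos' polygonal method [8], the cubic estimate of [2, 6], and a new interaction estimate. The use of a density bounded above and below to control a one-dimensional flow follows an idea from transport theory [1, 13].

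## 2. Preliminaries

Put $b=1+h$ and $\sigma(c,k)=\frac{f(c)-f(k)}{c-k}$, with $\sigma(c,c)=f'(c)$. Then $H=f'+b$, and the flux of $\psi$ is
$$Q=\Psi+b\psi,\qquad \Psi'=f'\psi'.$$
The flux of $G$ is zero; equivalently, $(bG)'=-f'G'$. The flux of $c-k$ is
$$E_k(c)=(\sigma(c,k)+b(c))(c-k),$$
and $E_k'=1+(1-k)q_1'-kq_2'\ge1$. The flux of $|c-k|$ is therefore $|E_k|$, and for some constant $M$,
$$1\le\sigma(c,k)+b(c)\le M\qquad(c,k\in[0,1]).\tag{2.1}$$
We take $M$ large enough to bound $|f|,|f'|,b,|b'|$ as well.

By mollification, (1.2) extends to continuous $\varphi\ge0$ on $\overline D$ that vanish for $t=T$ and for $x=X$ and satisfy $\varphi_x\in L^\infty$, $\varphi_t\in L^1$.

Taking $\psi=\pm1$ shows that, almost everywhere,
$$Y(t,x):=\tau(t)-\int_0^xb(c(t,x'))\,dx'=\int_0^tu(t',x)\,dt'-\int_0^xb(c_0).$$
The first expression is uniformly Lipschitz in $x$, and the second is continuous in $t$ for a.e. $x$. Hence $Y$ has a continuous representative on $\overline D$, with
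$$Y_t=u,\qquad Y_x=-b(c),\qquad Y(t,0)=\tau(t).$$
We write $\Gamma(s)=(s,Y(0,s))$ for $s\ge0$, and $\Gamma(s)=(0,-s)$ for $s<0$.

**Lemma 2.1.** *Suppose an entropy solution has a profile with values in a closed interval $J$. Then $c\in J$ a.e. Fix $t\le t'$ and put $\Delta(x)=Y(t',x)-Y(t,x)$.*

- *If $G$ is convex on $J$, then $W=uG(c)$ is nonincreasing in $x$, $u\le K_0u_b$, and $\Delta(x')\le K_0\Delta(x)$ for $x\le x'$.*
- *If $G$ is concave on $J$, then $W$ is nondecreasing in $x$, and $\Delta(x)\le K_0\Delta(x')$ for $x\le x'$.*

*Proof.* The flux of $\psi=\operatorname{dist}(\cdot,J)$, normalized to vanish on $J$, satisfies $Q\ge\psi$. Testing with $(T-t)(X-x)$ gives $c\in J$. For the monotonicity of $W$ and the bound on $u$, use a convex extension of $\pm G|_J$, whose flux vanishes on $J$. Integrating in time and using the continuity of $Y$ gives the bounds on $\Delta$. ∎

**Lemma 2.2.** *Let $t$ be a Lebesgue point of $t\mapsto c(t,\cdot)\in L^1(0,X)$. For all $k\in[0,1]$ and $0\le\zeta\in C^1(\mathbb R^2)$,*
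$$\begin{aligned}\int_0^X|c(t,x)-k|\,\zeta(x,Y(t,x))\,dx\le{}& M\int_{-\tau(t)}^X|\gamma(s)-k|\,\zeta(\Gamma(s))\,ds\\&+\int_0^t\!\!\int_0^X u|c-k|\,\big(\zeta_x+\sigma(c,k)\zeta_y\big)(x,Y).\end{aligned}\tag{2.2}$$

*Proof.* Use $\psi=|c-k|$ and the test function $\zeta(x,Y)$, cut off near time $t$ and near $x=X$. The cutoff in $x$ contributes a nonpositive term to (1.2), which we discard. The interior integrand is
$$u|c-k|(\zeta_x-b\zeta_y)+|E_k(c)|u\zeta_y=u|c-k|(\zeta_x+\sigma\zeta_y).$$
For the remaining terms, use $|c-k|\le|E_k(c)|\le M|c-k|$, and substitute $s=-\tau(t')$ in the inlet term. ∎

**Lemma 2.3 (change of time).** *Let $(c,u)$ be a bounded entropy solution on the quadrant $t,x>0$, with $u_b=1$, $c\in C([0,\infty);L^1_{loc})$ and $c(0)=c_0$. Let $\tau$ be absolutely continuous and nondecreasing, with $\tau(0)=0$. Then*
$$\big(c(\tau(t),x),\ \tau'(t)\,u(\tau(t),x)\big)$$
*is an entropy solution with the same profile and with inlet velocity $\tau'$.*

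*Proof.* Sums of products of nonnegative functions of $t$ and of $x$ are dense among nonnegative test functions. So, when $c$ is continuous in time with $c(0)=c_0$, (1.2) says exactly that
$$t\mapsto\int Q(c(t))\chi\,dx-\int_0^t\Big(\int u\psi(c)\chi'\,dx+u_b\psi(c_b)\chi(0)\Big)dt'$$
is nonincreasing for every $0\le\chi\in C_c^1[0,X)$. The change of time composes this function with $\tau$. ∎

## 3. BV solutions without convexity

**Proposition 3.1.** *Let $\gamma$ be a profile with $V_1(\gamma)<\infty$. There is an entropy solution on the quadrant with $c_0(x)=\gamma(x)$, $c_b(t)=\gamma(-t)$ and $u_b=1$, such that $t\mapsto c(t)$ is Lipschitz in $L^1_{loc}$, $c(0)=c_0$, and, for a.e. $t$ and $x$,*
$$|\ln u|\le C(1+V_3(\gamma)),\qquad TV\ln u(t,\cdot)+TV\ln u(\cdot,x)\le CV_1(\gamma).\tag{3.1}$$

We call it the *reference solution* of $\gamma$. The main point is the bound on the variation in time.

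Fix the grid $S=\{0,1/N,\dots,1\}$. A *word* is a finite sequence in $S$ whose consecutive entries are distinct. Its consecutive pairs are its *fronts*.

For $a<a'$, the *fan* $\langle a,a'\rangle$ is the word of vertices of the least concave majorant of $f|_{S\cap[a,a']}$, read from $a$ to $a'$. For $a>a'$, use the greatest convex minorant. For $a=a'$, the fan has no front. The slopes $\sigma$ strictly decrease along a fan, and each front of a fan is itself a fan.

For a front $(a,a')$ with slope $\sigma=\sigma(a,a')$ and chord $\hat f$, set
$$R=\ln\frac{\sigma+b(a')}{\sigma+b(a)},\qquad A=\int_a^{a'}(\hat f-f),\qquad V=|a'-a|.$$
Extend these quantities additively to words. By (2.1), $|R|+|A|\le CV$.

**Lemma 3.2 (interaction estimate).** *There is $\Lambda$, independent of $N$, such that $F=\Lambda V-A$ satisfies $0\le F\le CV$ and has the following property. If $\mathbf k$ is a concatenation of fans and $\mathbf k^*$ is the fan joining its endpoints, then*
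$$|R(\mathbf k^*)-R(\mathbf k)|\le C\big(F(\mathbf k)-F(\mathbf k^*)\big).$$

*Proof.* By induction it suffices to treat $\mathbf k=\langle a,a'\rangle\langle a',a''\rangle$. Put $\epsilon=\min(|a'-a|,|a''-a'|)$.

*Step 1: deleting one vertex.* Let $(k_0,k_1,k_2)$ be monotone, with slopes $\sigma_1\le\sigma_2$. Put $\sigma=\sigma(k_0,k_2)\in[\sigma_1,\sigma_2]$ and
$$\eta=(k_1-k_0)(\sigma-\sigma_1)=-(k_2-k_1)(\sigma-\sigma_2).$$
Deleting $k_1$ increases $A$ by the area of a triangle: $\Delta A=\frac12|\eta||k_2-k_0|$. It changes $R$ by
$$\Delta R=\sum_{i=1,2}\big(r_i(\sigma)-r_i(\sigma_i)\big),\qquad r_i(s)=\ln\frac{s+b(k_i)}{s+b(k_{i-1})}.$$
For $s$ between $\sigma$ and $\sigma_i$, the numerator and denominator are at least $1$, by (2.1) and $\sigma_1\le\sigma\le\sigma_2$. Hence
$$r_i'(s)=(k_i-k_{i-1})\Big(-\frac{h'(k_1)}{H(k_1)^2}+O(|k_2-k_0|)\Big).$$
The two leading terms in $\Delta R$ cancel, and so $|\Delta R|\le C\Delta A$.

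*Step 2: $a'$ lies between $a$ and $a''$.* Then $\mathbf k^*$ is obtained from $\mathbf k$ by successive deletions as in Step 1. Thus $\Delta V=0$ and $|\Delta R|\le C\Delta A$, which is the claim in this case.

We also have $\Delta A\le C\epsilon$. Indeed, $f$ and its envelopes are $M$-Lipschitz. So enlarging an interval by $\epsilon$ moves the envelope on the original interval by at most $2M\epsilon$. It follows that $R\langle a,a'\rangle$ and $A\langle a,a'\rangle$ are Lipschitz functions of $(a,a')\in S^2$, uniformly in $N$.

*Step 3: $a'$ does not lie between $a$ and $a''$.* Then $\Delta V=-2\epsilon$. The Lipschitz bounds of Step 2 give $|\Delta R|+|\Delta A|\le C\epsilon$. Choosing $\Lambda$ large proves the claim. ∎

*Proof of Proposition 3.1.* Suppose first that $\gamma$ is a step function with values in $S$.

*Construction.* Resolve by a fan each jump of $c_0$, the jump at the corner, and each jump of $c_b$ when it occurs. Put $u=1$ to the left of all fronts. Across a front $(a,a')$, let $\ln u$ jump by $R$, and move the front with speed
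$$\dot x=\frac{u_{\rm left}}{\sigma+b(a)}=\frac{u_{\rm right}}{\sigma+b(a')}>0.$$
Two neighbouring fronts approach exactly when the left one has the smaller slope. In particular, fans spread. When fronts meet, replace them by the fan joining the outer states.

A collision with monotone states produces a single front. Any other collision lowers $V$ by at least $2/N$. So there are finitely many events.

*Entropy inequalities.* Jumps of $u$ across lines $t=\text{const}$ do not contribute to (1.2). On both sides of a front, $u=\dot x(\sigma+b(c))$. Therefore
$$[u\psi]-\dot x[Q]=\dot x\big(\sigma[\psi]-[\Psi]\big).$$
This vanishes for affine $\psi$. For $\psi=|c-k|$ with $k\in S$, it equals $-2\dot x|\hat f(k)-f(k)|$ if $k$ lies between the two states, and $0$ otherwise. So (1.2) holds for these entropies.

*Bound on $\ln u$.* Consider the current word, prolonged on the left by the inlet values still to come. It changes only by deletions and by monotone insertions. Neither operation increases $V_p$; for insertions this is because $V_p$ is convex in the inserted value. Next,
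$$[G(\sigma+b)]=\int_a^{a'}(\sigma-f')G'=\int_a^{a'}(\sigma-f')(G'-G'(a))=O(|a'-a|^3).$$
So $\ln(uG(c))$ jumps by $O(|a'-a|^3)$ across a front. Summing over the fronts gives the first bound in (3.1). Also $TVc(t,\cdot)\le V_1(\gamma)$, and hence $TV\ln u(t,\cdot)\le CV_1(\gamma)$.

*Variation in time.* Fix a position $x$ at which no event occurs, and let $\mathbf k(t)$ be the word on $(0,x)$. Then $\ln u(t,x)=R(\mathbf k(t))$.

The fronts that are present initially or enter later have total strength at most $V_1(\gamma)$. Collisions do not increase $V$, so the same holds for the fronts that leave through $x$. Hence $TVc(\cdot,x)\le V_1(\gamma)$, and entries and exits contribute at most $CV_1(\gamma)$ to the variation of $R(\mathbf k(t))$.

The function $F(\mathbf k(t))$ is nonnegative and increases only at entries. Its total decrease is therefore at most $CV_1(\gamma)$. By Lemma 3.2, collisions also contribute at most $CV_1(\gamma)$. This proves (3.1).

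*General $\gamma$.* Sample $\gamma$ at finitely many points and round the values to a sufficiently fine grid. This gives step profiles $\gamma^N\to\gamma$ in $L^1_{loc}$ with $V_p(\gamma^N)\le V_p(\gamma)+o(1)$ for $p=1,3$. The functions $c^N$ and $\ln u^N$ are bounded in $L^\infty\cap BV_{loc}$. Front speeds are at most $\sup u^N$, so $c^N$ is uniformly Lipschitz in time with values in $L^1_{loc}$.

A subsequence converges in $L^1_{loc}$, and the bounds pass to the limit. The limit satisfies (1.2) for affine $\psi$ and for all $|c-k|$, hence for all convex $\psi$. ∎

## 4. Comparison with a reference solution

Fix a $BV$ profile $\gamma^\sharp$, with modulus $\omega^\sharp$ and reference solution $(c^\sharp,u^\sharp)$. The map $(t,x)\mapsto(x,Y^\sharp(t,x))$ is bi-Lipschitz from the quadrant onto
$$\Omega=\{(x,y):x>0,\ y>Y^\sharp(0,x)\},$$
with Jacobian $u^\sharp$. Define $w$ on $\Omega$ by $w(x,Y^\sharp)=c^\sharp$. By (2.2),
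$$\iint_\Omega|w-k|\big(\zeta_x+\sigma(w,k)\zeta_y\big)+M\int_{\mathbb R}|\gamma^\sharp-k|\,\zeta(\Gamma^\sharp)\,ds\ge0\tag{4.1}$$
for all Lipschitz $\zeta\ge0$ with compact support in $\overline\Omega$. In particular, $w$ is a Kruzhkov solution of $w_x+f(w)_y=0$ in $\Omega$.

Write $\mathcal L\rho=\rho_x-(b(w)\rho)_y$. We shall use two weights.

- **The weight $\rho=1/u^\sharp$**, as a function of $(x,y)$. Since $dt=\rho\,dy+b(w)\rho\,dx$, we have $\mathcal L\rho=0$.
- **The weight $\rho=G(w)$.** Since $(-bG)'=f'G'$, we have $\mathcal L\rho\le0$ if $G$ is convex, and $\mathcal L\rho\ge0$ if $G$ is concave, on an interval containing the values of $\gamma^\sharp$.

**Lemma 4.1 (attainment of the data).** *For every $r>0$,*
$$\int_{\mathbb R}\frac1{r^2}\int_{(0,r)^2}|w(\Gamma^\sharp(s)+z)-\gamma^\sharp(s)|\,dz\,ds\le C\omega^\sharp(r).$$

*Proof.* Let $m=M+4$. The range $|s|\le mr$ contributes at most $2mr$. For $|s|>mr$, put
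$$k=\gamma^\sharp(s),\qquad (x_0,y_0)=\Gamma^\sharp(s),\qquad e(s)=\int_{|s'-s|<mr}|\gamma^\sharp(s')-k|\,ds'.$$
Since $\int e\,ds\le Cr\omega^\sharp(r)$, it suffices to prove
$$\iint_{(x_0,y_0)+(0,r)^2}|w-k|\le Cr\,e(s).\tag{4.2}$$
This is trivial if $Me(s)>r$, so assume $Me(s)\le r$.

Let $\chi$ be Lipschitz and nonincreasing, equal to $1$ up to $(M+1)r$ and to $0$ from $(M+2)r$ on. Take $\zeta=(x_0+r-x)_+\chi(\lambda)$, where
$$\lambda=\begin{cases}|y-y_0|+Mx,&s<0,\\ y-y_0+(b(k)-1)(x-x_0),&s>0.\end{cases}$$
In the second case, $\lambda\ge x_0-x-Me(s)$ on $\Omega\cap\{|x-x_0|\le mr\}$. So $\zeta$ vanishes at $x=x_0-mr$, and we redefine it as zero to the left of that line.

In both cases $\lambda_x+\sigma(w,k)\lambda_y\ge0$, by $|\sigma|\le M$ and by (2.1) respectively. Hence $\zeta_x+\sigma\zeta_y$ is nonpositive everywhere, and it equals $-1$ on the square in (4.2). Moreover, $\zeta\le(m+1)r$, and $\zeta(\Gamma^\sharp(s'))=0$ unless $|s'-s|<mr$. Now (4.1) gives (4.2). ∎

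Call an entropy solution on $D$, with profile $\gamma$, *$r$-close* to $\gamma^\sharp$ if
$$M\|\gamma-\gamma^\sharp\|_{L^1(-\tau(T),X)}\le r.$$
This implies $|Y(0,x)-Y^\sharp(0,x)|\le r$. Put $B=(0,r)\times(r,3r)$. Since $Y$ is nondecreasing in $t$ and $Y^\sharp(0,\cdot)$ is decreasing, we have $(x,Y(t,x))+B\subset\Omega$ for all $(t,x)\in\overline D$.

**Lemma 4.2 (doubling of variables).** *For an $r$-close entropy solution, put*
$$\varepsilon(t,x)=\frac1{|B|}\int_B\big|c(t,x)-w\big((x,Y(t,x))+z\big)\big|\,dz.$$
*Then $\int_0^X\varepsilon(t,x)\,dx\le C\omega^\sharp(r)$ for a.e. $t$.*

*Proof.* Let $\kappa\in C_c^1(B)$ with $0\le\kappa\le1$. For $\xi'\in\Omega$, apply (2.2) with $k=w(\xi')$ and $\zeta(\xi)=\kappa(\xi'-\xi)$, and integrate in $\xi'$. At a fixed point $(t',x)$, with $\xi=(x,Y(t',x))$, the integrand of the last term becomes
$$-u\iint_\Omega|w(\xi')-c|\,\big(\kappa_x+\sigma(w(\xi'),c)\kappa_y\big)(\xi'-\xi)\,d\xi'.$$
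This is nonpositive by (4.1), because $\xi+B\subset\Omega$. Letting $\kappa\uparrow 1_B$ gives
$$\int_0^X\varepsilon\,dx\le\frac{M}{|B|}\int_{-\tau(T)}^X\int_B|\gamma(s)-w(\Gamma(s)+z)|\,dz\,ds.$$
Replacing $\gamma$ by $\gamma^\sharp$ costs at most $r$. Since $\Gamma(s)+B\subset\Gamma^\sharp(s)+(0,4r)^2$, Lemma 4.1 finishes the proof. ∎

The quantity estimated in Lemma 4.2 carries no factor $u$. It therefore controls $c$ even where the gas is at rest.

**Lemma 4.3.** *Let $(c,u)$ and $(\tilde c,\tilde u)$ both be $r$-close to $\gamma^\sharp$.*

*(i) If $\|Y-\tilde Y\|_\infty\le r$, then $\|c-\tilde c\|_{L^\infty_tL^1_x}\le C\omega^\sharp(r)$.*

*(ii) Let $1/K\le\rho\le K$ on $\Omega$. If $\mathcal L\rho\le0$, then for all $t,t',x$,*
$$|Y(t,x)-\tilde Y(t',x)|\le K^2\big(|\tau(t)-\tilde\tau(t')|+C\omega^\sharp(r)\big).$$
*If $\mathcal L\rho\ge0$, then for all $t,t',x$,*
$$|\tau(t)-\tilde\tau(t')|\le K^2\big(|Y(t,x)-\tilde Y(t',x)|+C\omega^\sharp(r)\big).$$

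*Proof.* (i) The boxes $(x,Y)+B$ and $(x,\tilde Y)+B$ share at least half their area. Hence $|c-\tilde c|\le2(\varepsilon+\tilde\varepsilon)$, and Lemma 4.2 applies.

(ii) Let a bar denote the average over $(x,y)+B$. The functions $\bar\rho$ and $\overline{b\rho}=\overline{b(w)\rho}$ are Lipschitz. For a.e. $t,t'$, consider
$$Z(x)=\int_{Y(t,x)}^{\tilde Y(t',x)}\bar\rho(x,y)\,dy.$$
Since $Y_x=-b(c)$ and $\tilde Y_x=-b(\tilde c)$, for a.e. $x$ we have
$$Z'=\int_Y^{\tilde Y}\big(\bar\rho_x-(\overline{b\rho})_y\big)dy+\big(\overline{b\rho}-b(\tilde c)\bar\rho\big)(x,\tilde Y)-\big(\overline{b\rho}-b(c)\bar\rho\big)(x,Y).$$
The last two terms are together bounded by $KM(\varepsilon+\tilde\varepsilon)$. The integrand in the first term has the sign of $\mathcal L\rho$, and $Z$ has the sign of $\tilde Y-Y$.

Thus $|Z|'\le KM(\varepsilon+\tilde\varepsilon)$ if $\mathcal L\rho\le0$, and $|Z|'\ge-KM(\varepsilon+\tilde\varepsilon)$ if $\mathcal L\rho\ge0$. Integrate from $0$ to $x$, and use Lemma 4.2 together with
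$$K^{-1}|Y-\tilde Y|\le|Z|\le K|Y-\tilde Y|.$$
The inequalities extend to all $t,t'$ by continuity. ∎

## 5. Proofs of the positive results

Let $\gamma^n$ be mollifications of $\gamma$ by nonnegative compactly supported kernels. They are $BV$ profiles, with values in any closed interval containing those of $\gamma$, and
$$\|\gamma^n-\gamma\|_{L^1(\mathbb R)}\to0,\qquad \omega^n\le\omega,\qquad V_3(\gamma^n)\le V_3(\gamma).$$

### Proof of Theorem 1

*Stability and uniqueness.* Let $(c,u)$ be any entropy solution with the given data, and let $r>Md$. For large $n$, both $(c,u)$ and $(\tilde c,\tilde u)$ are $r$-close to $\gamma^\sharp=\gamma^n$. Apply Lemma 4.3(ii) with $\rho=1/u^\sharp$ in case (a), and with $\rho=G(w)$ in case (b). In both cases $K$ is independent of $n$. Letting $r\downarrow Md$ gives
$$\|Y-\tilde Y\|_\infty\le C_K\omega(d).$$
This implies the first estimate in (1.3). We may assume $C_K\ge M$, and Lemma 4.3(i) with $r\downarrow C_K\omega(d)$ then gives the second. The case $d=0$ is uniqueness.

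*Existence.* Apply Lemma 2.3, with $\tau=\int_0^tu_b$, to the reference solution of $\gamma^n$. We obtain entropy solutions $(c^n,u_bv^n)$. By (3.1) or Lemma 2.1, the functions $v^n$ obey the bounds stated for $v$.

Along a subsequence, $v^n\rightharpoonup v$ weakly-$*$ and $Y^n$ converges uniformly. By Lemma 4.3(i), $c^n$ is Cauchy in $L^\infty_tL^1_x$. Since (1.2) is linear in $u$, the limit is an entropy solution.

*Weak convergence of the inlet velocity.* Let $u_b^n\rightharpoonup u_b$. Then $\tau^n\to\tau$ uniformly. The other term in $d$ equals $\int u_b^n|c_b-\gamma(-\tau^n)|\,dt$. Choose a continuous profile $\gamma_\epsilon$ with $\|\gamma_\epsilon-\gamma\|_{L^1}\le\epsilon$. This term is then at most
$$\epsilon+\int u_b^n|c_b-\gamma_\epsilon(-\tau^n)|\ \longrightarrow\ \epsilon+\int u_b|c_b-\gamma_\epsilon(-\tau)|\le2\epsilon.$$
Hence $d\to0$. ∎

### Proof of Theorem 2

Here $\tau$ is strictly increasing, and preimages of null sets under $\tau$ are null. Choose $\gamma$ with $V_1(\gamma)\le V$ and $c_b=\gamma(-\tau)$ everywhere. By uniqueness and Lemma 2.3, $v(t,x)=u^\sharp(\tau(t),x)$, where $u^\sharp$ is the reference velocity of $\gamma$. So (3.1) gives the variation bounds.

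Put $\epsilon=\|\tau^n-\tau\|_\infty$. Then
$$\int u_b^n|\gamma(-\tau)-\gamma(-\tau^n)|\,dt\le\int_{\mathbb R}\operatorname{osc}_{[s-\epsilon,s+\epsilon]}\gamma\;ds\le2\epsilon V.$$
Thus $d\le(1+2V)\epsilon$. Since $\omega(r)\le(1+V)r$, the estimate for $c^n-c$ follows from (1.3).

Finally, $v^n$ is bounded in $BV(D)\cap L^\infty$. Suppose a subsequence converges a.e. to $v'$. By equi-integrability of $u_b^n$, we have $u_b^n(v^n-v')\to0$ in $L^1$, and so $u^n\rightharpoonup u_bv'$. By (1.3), $u^n\to u$ in distributions. Hence $v'=v$, and the whole sequence converges. ∎

### Proof of Theorem 3(i)

The convex case is Theorem 1(b). Let $G$ be concave, and take two solutions with the same data. Apply Lemma 4.3(ii) with $\gamma^\sharp=\gamma^n$ and $\rho=G(w)$, and let $r\to0$. For $t<t'$ this gives
$$|Y(t,x)-\tilde Y(t',x)|\ge K_0^{-2}\big(\tau(t')-\tau(t)\big)>0\qquad\text{for all }x.$$
By continuity in $x$, $Y(t,\cdot)<\tilde Y(t',\cdot)$. Letting $t'\downarrow t$ and exchanging the two solutions gives $Y=\tilde Y$. Hence $u=\tilde u$, and $c=\tilde c$ by Lemma 4.3(i). ∎

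## 6. Ill-posedness below 1/3

When fine oscillations of $c_0$ decay, they release gas if $G''<0$ and absorb gas if $G''>0$. Below the exponent $1/3$, the amount released or absorbed can far exceed the flow needed to make them decay. We prove this for one block of oscillations and then chain infinitely many blocks.

The system is invariant under separate dilations of $t$ and $x$, with $u$ rescaled accordingly. It therefore suffices to construct each example on one rectangle.

Fix $c_*\in(0,1)$ with $f''(c_*)\ne0$ and $G''(c_*)\ne0$. If $f$ is nowhere affine, such a point exists in each nonempty set $\{\pm G''>0\}$. Write $E=E_{c_*}$.

Let $\psi_*$ be the affine function tangent to $G$ at $c_*$. Let $Q_*$ be its flux, normalized by $Q_*(c_*)=0$. Since $G$ has zero flux,
$$Q_*'=h'(\psi_*-G)+H(\psi_*-G)'=-H(c_*)G''(c_*)(c-c_*)+o(|c-c_*|).$$
Choose a compact interval $J$ around $c_*$ on which:

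- $f''$ and $G''$ do not vanish;
- $\operatorname{osc}_Jb\le1/2$;
- $Q_*$ has one sign, and $|Q_*|$ is comparable to $(c-c_*)^2$.

In this section, constants may also depend on $c_*$ and $J$. We write
$$\delta(t,x)=Y(t,x)-Y(0,x)$$
for the amount of gas that has passed $x$ by time $t$.

**Lemma 6.1 (one block).** *There is a constant $\Theta$ with the following property. Let an entropy solution have a profile with values in $J$. Suppose that on $I=[x_1,x_1+L]\subset[0,X]$,*
$$E(c_0(x))=\alpha\sin\frac{2\pi(x-x_1)}{\ell},\qquad 0<\alpha\le1,\quad 0<\ell\le L/4.$$
*Then for every $t$,*
$$\min_I\delta(t,\cdot)\ge\Theta\,\frac{\ell}{\alpha}\quad\Longrightarrow\quad\max_I\delta(t,\cdot)\ge\frac{\alpha^2L}{\Theta}.$$

*Proof.* We may take $t=T$ and $\Theta\ge8$. Suppose that the hypothesis holds but $\max_I\delta(T,\cdot)<\alpha^2L/\Theta\le L/8$.

*Step 1: a maximum principle.* Exactly as for $Y$, there is a continuous function $P$ with
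$$P_t=u(c-c_*),\qquad P_x=-E(c),\qquad P(0,x_1)=0.$$
On $I$ we have $|P(0,x)|\le\alpha\ell$. Put $\lambda=2\delta-(x-x_1)$ and
$$\varphi=(-\lambda)_+\,(|P|-\alpha\ell)_+\,(T-t)\,(x_1+L-x)_+.$$
This function vanishes on $\partial D$. With $\psi=|c-c_*|$, inequality (1.2) reads $\iint\mathcal D\varphi\ge0$, where $\mathcal D=|P_t|\partial_x+|P_x|\partial_t$.

Since $P_tP_x\le0$, we have $\mathcal DP=0$. Since $\lambda_t=2u$, $\lambda_x\ge-2$ and $|E(c)|\ge|c-c_*|$, we have $\mathcal D\lambda\ge0$. So every term produced by the product rule in $\mathcal D\varphi$ is nonpositive, and each must vanish a.e.

On the right half of $I$ we have $\lambda<0$. The term from the last factor of $\varphi$ then gives $(|P|-\alpha\ell)_+P_t=0$ there. Hence, for all times,
$$|P|\le\alpha\ell\qquad\text{on }[x_1+L/2,\ x_1+L].$$

*Step 2: the oscillations decay.* The first equation of (1.1) gives
$$\partial_x(uP)+\partial_t\big((b(c)+f'(c_*))P\big)=-u\big(f(c)-f(c_*)-f'(c_*)(c-c_*)\big).$$
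Let $I'=[x_1+5L/8,\ x_1+7L/8]$. Integrate this identity against a cutoff in $x$ that is supported in the right half of $I$, equals $1$ on $I'$, and has slope at most $8/L$. Step 1, the bound $\delta\le L/8$, and $f''\ne0$ on $J$ give
$$\int_0^T\!\!\int_{I'}u(c-c_*)^2\le C\alpha\ell L.$$
By Lemma 2.1, $W=uG(c)$ is monotone in $x$, in the same direction for a.e. $t$. So $W_*(t)=\operatorname{ess\,inf}_{I'}W(t,\cdot)$ is the limit of $W$ at one fixed end of $I'$, and
$$\int_0^TW_*\,dt\ge\min G\cdot\min_I\delta(T,\cdot)\ge \frac{\Theta\ell}{C\alpha}.$$
Since $u\ge W_*/\max G$ on $I'$, there is a set of times of positive measure on which
$$\int_{I'}(c(t,x)-c_*)^2dx\le C\alpha^2L/\Theta.$$

*Step 3: conservation.* The law $\partial_x(u\psi_*(c))+\partial_tQ_*(c)=0$ gives, at almost all of these times,
$$\Big|\int_{I'}Q_*(c_0)\Big|\le\Big|\int_{I'}Q_*(c(t))\Big|+C\max_I\delta(T,\cdot)\le C\alpha^2L/\Theta.$$
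The left side is at least $\alpha^2L/C$, because $|I'|=L/4\ge\ell$. This is a contradiction for large $\Theta$. ∎

### The cascade

For $n\ge n_0$, put
$$I_n=\Big[\frac1{n+1},\frac1n\Big],\qquad L_n=|I_n|,\qquad \alpha_n=2^{-n},\qquad \ell_n=\frac{\alpha_n^3L_n}{n}.$$
Define $g$ on $[0,1]$ by
$$E(g(x))=\alpha_n\sin\Big(\frac{2\pi}{\ell_n}\Big(x-\frac1{n+1}\Big)\Big)\ \text{ on }I_n,\qquad g=c_*\ \text{ elsewhere}.$$
Choose $n_0$ so large that $g$ is well defined with values in $J$, and
$$K_0\Theta^2\,\ell_n/\alpha_n\le\alpha_{n+1}^2L_{n+1}\qquad(n\ge n_0).\tag{6.1}$$
This is possible because $\ell_n/\alpha_n=\alpha_n^2L_n/n$.

Each ratio $L_n/\ell_n$ is an integer, so $g=c_*$ at the ends of every block. Also $\sup_n\alpha_n\ell_n^{-s}<\infty$ for $s<1/3$. Hence $g\in C^{1/3-}$. Moreover, $g$ is Lipschitz on $[a,1]$ for each $a>0$.

**Lemma 6.2.** *There is $\delta_0>0$ such that every entropy solution on $(0,T)\times(0,1)$ with $c_b=c_*$ has the following properties.*

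*(i) If $G''(c_*)<0$ and $c_0=g$, then $\delta(t,0)>0$ implies $\delta(t,1)\ge\delta_0$.*

*(ii) If $G''(c_*)>0$ and $c_0(x)=g(1-x)$, then $\delta(t,1)>0$ implies $\delta(t,0)\ge\delta_0$.*

*Proof.* (i) By Lemma 2.1, $\delta(t,\cdot)\ge\delta(t,0)/K_0>0$. So the hypothesis of Lemma 6.1 holds on $I_n$ for all large $n$. If it holds on $I_{n+1}$, then Lemmas 6.1 and 2.1, together with (6.1), give
$$\min_{I_n}\delta\ge\frac1{K_0}\max_{I_{n+1}}\delta\ge\frac{\alpha_{n+1}^2L_{n+1}}{K_0\Theta}\ge\Theta\frac{\ell_n}{\alpha_n}.$$
By downward induction it holds on $I_{n_0}$. Therefore $\delta(t,1)\ge\delta_0:=\alpha_{n_0}^2L_{n_0}/(K_0\Theta)$.

(ii) The argument is the mirror image of (i), using the convex case of Lemma 2.1. Reflection changes the sign of the sine, which plays no role in Lemma 6.1. ∎

### Proof of Theorem 3(ii)

Take $G''(c_*)<0$, $c_0=g$, $c_b=c_*$ and $u_b=1$. By Lemma 6.2(i), an entropy solution would satisfy $\delta(t,1)\ge\delta_0$ for all $t>0$. But $\delta$ is continuous and $\delta(0,1)=0$. So no entropy solution exists, however small $T$ is. ∎

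### Flow with a closed inlet

**Lemma 6.3.** *Let $G''(c_*)<0$ and $T<\delta_0$. There is an entropy solution on $(0,T)\times(0,1)$ with*
$$c_0=g,\qquad u_b=0,\qquad \delta(t,1)=t,\qquad 0<u\le K_0\ \text{ a.e.}$$

*Proof.* *Construction.* Let $\gamma^n=g$ on $[1/n,1]$ and $\gamma^n=c_*$ elsewhere. Take the reference solution of $\gamma^n$, and make a bi-Lipschitz change of time so that $\delta^n(t,1)=t$. By Lemma 2.1, $u^n\le K_0$ for $x<1$, and $u_b^n\le K_0$.

Along a subsequence, $Y^n$ converges uniformly and $u^n,u_b^n$ converge weakly-$*$. The profiles $\gamma^n$ converge in $L^1$, so their moduli tend to zero at $0$ uniformly in $n$. By Lemma 4.3(i), $c^n$ converges strongly.

The limit is an entropy solution with $c_0=g$, $c_b=c_*$ and $\delta(t,1)=t<\delta_0$. Lemma 6.2(i) forces $\delta(t,0)=0$, that is, $u_b=0$.

*Positivity.* For almost every choice of edges, the restriction of $(c,u)$ to a subrectangle is an entropy solution whose data are its values on those edges.

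First, $\delta(t_0,a)>0$ for $t_0>0$ and a.e. $a>0$. Otherwise the restriction to $(0,t_0)\times(a,1)$ would have zero inlet velocity and Lipschitz $c_0$. Theorem 1(a) would then give $u=0$ there, contradicting $\delta(t_0,1)=t_0$.

By Lemma 2.1, $\delta$ is therefore bounded below on $D'=[t_0,T]\times[a,1]$. For large $n$, the image of $D'$ under $(x,Y^n)$ stays a fixed distance from $\partial\Omega^n$. Suppose $f''>0$ on $J$; in the other case the one-sided bounds below are reversed.

We use Oleinik's inequality [12], localized by finite speed of propagation [10]: a bounded Kruzhkov solution with uniformly convex flux in an open set satisfies $\partial_yw\le C/\operatorname{dist}(\cdot,\text{boundary})$. Thus $\partial_yw^n\le C'$ near the image of $D'$, where $C'$ denotes constants independent of $n$.

For each constant $\beta\in b(J)$, the function $k\mapsto f(k)+\beta k$ is increasing on $J$, because $H\ge1$ and $\operatorname{osc}_Jb\le1/2$. Therefore
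$$(\partial_x-\beta\partial_y)w^n=-\partial_y\big(f(w^n)+\beta w^n\big)\ge-C'.$$
Mollify $w^n$, compose with $(x,Y^n)$, remove the mollification, and let $n\to\infty$. We obtain $\partial_tc\le C'$ and $\partial_xc\ge-C'$ in $D'$. So $c$ has uniformly bounded variation on almost every horizontal and vertical segment of $D'$.

Theorem 1(a) now applies on $(t_1,T)\times(a_1,1)$ for a.e. $(t_1,a_1)\in D'$, with a uniform constant $K$. It gives $u(t,x)\le Ku(t,a_1)$ there. Since $\delta(t,1)=t$, it follows that $u(t,a_1)\ge1/K$ for a.e. $t>t_1$. Thus $u\ge1/K$ a.e. in $D'$. Letting $t_0,a\to0$ shows that $u>0$ a.e. ∎

### Proof of Theorem 3(iii)

Choose points $c_\pm$ as above with $\pm G''(c_\pm)>0$, and let $g_\pm$ be the corresponding functions. Let $T$ be smaller than both thresholds $\delta_0$. For $\mu\in\{0,1\}$, take $X=2+\mu$, $c_b=c_+$, $u_b=1$ and
$$c_0(x)=\begin{cases}g_+(1-x),&0\le x\le1,\\ \text{affine from }c_+\text{ to }c_-,&1<x\le1+\mu,\\ g_-(x-1-\mu),&1+\mu<x\le2+\mu.\end{cases}$$
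For each $\theta\in(0,1]$ we build a solution in three pieces.

1. On $0<x<1$, take the solution given by Theorem 1(b). It satisfies $u\le K_0$. Theorem 1(a), applied on $0<x<a$ for each $a<1$, shows that $u>0$ a.e. Since $\delta(T,0)=T<\delta_0$, Lemma 6.2(ii) gives $\delta(T,1)=0$.
2. On $1<x<1+\mu$, take $c=c_0$ and $u=0$.
3. On the last interval, take the translate of $\big(c(\theta t,x),\ \theta u(\theta t,x)\big)$, where $(c,u)$ is the solution of Lemma 6.3 for $c_-$.

At each junction, $\int_0^Tu\,dt$ tends to zero from both sides. If we cut off a test function within distance $\epsilon$ of the junctions, the resulting error in (1.2) therefore tends to zero with $\epsilon$. So the pieces form a bounded entropy solution.

The data do not depend on $\theta$, while $\delta(t,X)=\theta t$. Hence these solutions are distinct.

For $\mu=1$, we have $c_0\in C^{1/3-}$. For $\mu=0$, $c_0$ is $C^{1/3-}$ on each side of a single jump, and every one of these solutions has $u>0$ a.e. ∎
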